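\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1 -}}

\title{Two-sided large deviations estimates for non-local equations\\
with arbitrary L\'evy measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For linear parabolic equations with a L\'evy term, we determine the exponential rate at which
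the solution in a large ball approaches the solution in the whole space. Br\"andle and
Chasseigne bounded the error from above, by means of a Lagrangian, for smooth and exponentially
decaying kernels. We prove matching upper and lower bounds with no assumption of decay,
smoothness or symmetry. The rate function combines truncated Lagrangians with the cost of
individual long jumps. It agrees with the Lagrangian rate to leading order for compactly
supported or log-concave kernels. In general it can be larger by an unbounded factor, even when
all exponential moments are finite.

\medskip\noindent\textbf{R\'esum\'e.}
Pour des \'equations paraboliques comportant un terme de L\'evy, nous d\'eterminons le taux
auquel la solution dans une grande boule approche celle de l'espace entier, sans hypoth\`ese
de d\'ecroissance, de r\'egularit\'e ou de sym\'etrie sur la mesure.

\medskip\noindent\textit{Keywords:} non-local diffusion, large deviations, exit times,
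L\'evy operators. \textit{MSC:} 47G20, 60F10, 60G51.
\end{abstract}

\section{Introduction}

We are concerned with the equation
\begin{equation}\label{eq:0}
\partial_t u=\mathrm{Tr}\big(a(x)D^2u\big)+b(x)\cdot Du+
\int_{\R^N}\big\{u(x+y)-u(x)-(Du(x)\cdot y)\ind{|y|<1}\big\}\d\mu(y),
\end{equation}
where $a\geq0$ and $b$ are bounded and continuous and $\mu$ is a L\'evy measure. Given a bounded
datum $u_0$, let $u$ be the solution in $\R^N$, and let $u_R$ be the solution in
$B_R=\{|x|<R\}$ that vanishes outside $B_R$. Building on \cite{BDR,BC1}, Br\"andle and
Chasseigne \cite[Theorem 3.1]{BC} obtained the estimate
\begin{equation}\label{eq:BC}
|u-u_R|(x,t)\leq\e^{-RI_\infty(x/R,t/R)+o(R)},\qquad
I_\infty(x,t)=\min_{|y|=1}t\,L\Big(\frac{x-y}{t}\Big),
\end{equation}
where $L$ is the Lagrangian of the equation. They assume that $a$ and $b$ have limits at
infinity, that $\mu$ has a $\mathrm{C}^1$ density whose support contains a ball around $0$, and
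that its tail integrates every exponential. They also treat exponential tails, and note that
slower ones are beyond their method. Our aim is to turn \eqref{eq:BC} into an equality that
holds whatever the tail of $\mu$. This requires a different rate function.

\head{Typical examples}
The results apply to $u_t=J*u-u$, to the discrete Laplacian and to the fractional Laplacian.
They also apply to anisotropic and lacunary measures, which may look heavy-tailed at some scales
and compactly supported at others.

\head{Solutions}
Let $\sigma=(2a)^{1/2}$, let $W$ be a Brownian motion and let $Z$ be an independent L\'evy
process generated by the integral term of \eqref{eq:0}. Take any weak solution of
\[
X_s=x+\int_0^sb(X_{s'})\d s'+\int_0^s\sigma(X_{s'})\d W_{s'}+Z_s,
\]
and put $\tau_R=\inf\{s:|X_s|\geq R\}$. We define $u(x,t)=\E u_0(X_t)$ and
$u_R(x,t)=\E[u_0(X_t);\tau_R>t]$. These are the usual representations of the solutions in
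\cite{BC}, and uniqueness plays no role below. Setting $v_R(x,t)=\P(\tau_R\leq t)$, we have
\[
(\inf u_0)\,v_R\leq u-u_R\leq(\sup u_0)\,v_R .
\]
Thus $v_R$ is exactly the worst error over $|u_0|\leq1$. It is comparable to the error for
every datum with $\inf u_0>0$. All results are stated for $v_R$.

\head{Large deviations}
Much is known for particular classes of measures. See \cite{Kruglov} and
\cite[Section 26]{Sato} for bounded jumps, \cite{AS,GKPZ,IPW} for Weibull-type and
superexponential tails, \cite{Braverman} for exponential tails, \cite{PP} for the Cram\'er
regime $t\asymp R$, and \cite{DDS,GPT,WX} for the regime of one or a few big jumps. Several of
these works give equivalents, and so are finer than ours where they apply. Each needs a
particular type of tail or a particular relation between $t$ and $R$.

Estimates valid for all laws are less precise. Pruitt's bounds on exit times \cite{Pruitt} do
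not see the exponential scale. For arbitrary i.i.d.\ sums, Hahn and Klass \cite{HK} combine a
truncation with the Chernoff bound to build a function $F$ such that the tail lies between
$cF^2$ and $2F$. This leaves a factor $2$ in the exponent, and both ends occur. Klass and
Nowicki \cite{KN} determine quantiles up to constant factors. For infinitely divisible laws,
Proposition \ref{prop:1d} below gives the exponent up to a factor $1+o(1)$, uniformly over all
laws. We know of no earlier estimate of this kind.

\head{Notations}
The letter $\nu$ denotes a unit vector, and $\bar\mu_\nu(r)=\mu\{y:\nu\cdot y\geq r\}$ for
$r>0$. Unless otherwise stated, $C$ depends only on $N,a,b,\mu$. We put
\[
\ell=\ln R+|\ln t|,\qquad \gamma(z)=\sqrt{(3+z)\ln(3+z)},\qquad
\omega(t,z)=t+\sqrt{tz}\,\ln(2+z/t).
\]

\head{Main results}
The rate function $\I_R$ is given in Definition \ref{def:rate}. Theorem \ref{thm:main} shows
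that
\[
v_R(x,t)=\e^{-\I_R(x,t)+o(R)}
\]
as soon as $a,b$ have limits at infinity and $\mu$ charges every open half-space bounded by a
hyperplane through $0$. For constant coefficients the remainder is $O(\gamma(\I_R)+\ell)$, for
all $x\in B_R$ and $t>0$. This is completed in three ways.
\begin{enumerate}
\item \textit{Universal constants.} For constant coefficients, Theorem \ref{thm:univ} gives
two-sided bounds with no hypothesis on $\mu$, and with constants depending only on $N$.
\item \textit{The Lagrangian.} For compactly supported or log-concave kernels and constant
coefficients, the Lagrangian gives $v_R$ up to a factor $\e^{O(\ell)}$
(Theorem \ref{thm:lagr}). For other kernels admitted in \cite{BC}, it misses the order of
magnitude of $\ln v_R$ (Section \ref{ss:fail}).
\item \textit{An explicit rate.} For fixed $(x,t)$ and every $\mu\neq0$,
Theorem \ref{thm:fixed} gives $-\ln v_R(x,t)\sim S(R)$, where
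\begin{equation}\label{eq:S}
S(R)=\inf\Big\{\ln n!+\sum_{i=1}^n\ln^+\frac1{\bar\mu_\nu(r_i)}:\
|\nu|=1,\ n\geq1,\ r_i>0,\ \sum_{i=1}^n r_i\geq R\Big\}.
\end{equation}
Here $R\to\infty$ outside a set of finite logarithmic measure. This set is not needed under the
hypotheses of \cite{BC}, but it cannot be removed in general.
\end{enumerate}

\head{Organization}
Section \ref{s:prel} defines the rate function and Section \ref{s:theo} proves the general
estimates. Sections \ref{s:lagr} and \ref{s:fixed} deal with the Lagrangian and with
\eqref{eq:S}. Section \ref{s:comm} contains explicit rates and examples on optimality.

\section{Preliminaries}\label{s:prel}

The following hypotheses are in force only where they are mentioned.

\medskip\noindent\textbf{Hypothesis 1.} $\mu\{y:\nu\cdot y>0\}>0$ for every $\nu$.

\smallskip\noindent\textbf{Hypothesis 2.} $a(x)\to A$ and $b(x)\to B$ as $|x|\to\infty$.

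\medskip\noindent
Under Hypothesis 2, we write $\Sigma=(2A)^{1/2}$ and $Y_s=Bs+\Sigma W_s+Z_s$.

\subsection{Hamiltonians and the rate function}

Let $h\in[0,\infty]$ be such that $\mu\{\nu\cdot y>h\}<\infty$. Deleting from $\nu\cdot Y$ its
jumps larger than $h$ gives a L\'evy process with Laplace exponent
\[
H_{\nu,h}(p)=p^2A\nu\cdot\nu+pB\cdot\nu+
\int\big\{(\e^{p\,\nu\cdot y}-1)\ind{\nu\cdot y\leq h}-p(\nu\cdot y)\ind{|y|<1}\big\}\d\mu(y),
\qquad p\geq0 .
\]
It is finite if $h<\infty$. Let $L_{\nu,h}(z)=\sup_{p\geq0}\{pz-H_{\nu,h}(p)\}$.

\begin{definition}\label{def:rate}
The rate function is
\[
\I_R(x,t)=\inf_{\substack{|\nu|=1\\0<s\leq t}}\ \sup_h\
\inf_{\substack{n\geq0\\ r_1,\dots,r_n>h}}
\Big\{sL_{\nu,h}\Big(\frac{R-\nu\cdot x-\sum r_i}{s}\Big)
+\sum_{i=1}^n\ln\frac1{s\bar\mu_\nu(r_i)}\Big\},
\]
the supremum being over all $h\in[0,\infty]$ with $s\,\mu\{\nu\cdot y>h\}\leq1$.
\end{definition}

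The choice $h=\infty$ forces $n=0$. Hence
\begin{equation}\label{eq:Lambda}
\I_R(x,t)\geq\Lambda_R(x,t):=\inf_{\nu,\ 0<s\leq t}sL_{\nu,\infty}\Big(\frac{R-\nu\cdot x}s\Big).
\end{equation}
In the setting of \eqref{eq:BC}, $L$ is the Legendre transform of $H(p)=\ln\E\e^{p\cdot Y_1}$.
Convex duality gives $L_{\nu,\infty}(z)=\inf_{\nu\cdot q\geq z}L(q)$, so that
$\Lambda_R=\inf\{sL((y-x)/s):s\leq t,\ |y|\geq R\}$. For even $H$ this equals
$RI_\infty(x/R,t/R)$. For general $H$, the exponent in \eqref{eq:BC} must be read as
$\Lambda_R$. Indeed the displacement is $y-x$, and a non-zero mean velocity may carry the
process out of $B_R$ before time $t$.

\begin{lem}\label{lem:cost}
Let $m$ be a L\'evy measure on $\R$, and let $c(r)=\ln^+(1/m[r,\infty))$ for $r>0$. For
$0<\theta<1$,
\[
\int_{(0,\infty)}(\e^{\theta c}-1)\d m\leq\frac\theta{1-\theta}.
\]
\end{lem}

\begin{proof}
For $z>0$, the set $\{c>z\}$ is an increasing union of half-lines $[r,\infty)$ of mass less
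than $\e^{-z}$. So the integral is at most $\int_0^\infty\theta\e^{\theta z}\e^{-z}\d z$.
\end{proof}

\subsection{Balls and half-spaces}

For $\eps\in(0,1)$, a $\sqrt\eps$-net of the sphere gives a set $\mathcal V_\eps$ of unit
vectors such that
\begin{equation}\label{eq:net}
\#\mathcal V_\eps\leq C_N\eps^{-(N-1)/2},\qquad
\max_{\nu\in\mathcal V_\eps}\nu\cdot z\geq(1-\eps)|z|\quad\text{for all }z\in\R^N.
\end{equation}
For $\varrho\in\R$, define the following functions of $(x,t)$:
\[
q_\varrho=\sup_{\nu,\ 0<s\leq t}\P\big(\nu\cdot(x+Y_s)\geq\varrho\big),\qquad
w_\varrho=\sup_\nu\P\big(\exists s\leq t:\nu\cdot(x+Y_s)\geq\varrho\big),\qquad
F_R=-\ln q_R .
\]
Clearly $q_\varrho\leq w_\varrho$. Conversely, apply the strong Markov property at the passage
time and wait until the next point $it/n$, $1\leq i\leq n$. This gives
\begin{equation}\label{eq:grid}
w_\varrho\leq2n\,q_{\varrho-\delta}\qquad\text{if }
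\P(\nu\cdot Y_s\geq-\delta)\geq\tfrac12\text{ for all $\nu$ and all }s\leq t/n .
\end{equation}

Under Hypothesis 1, compactness of the sphere provides $c_0\in(0,1]$ such that the sets
$\Gamma_\nu=\{y:\nu\cdot y\geq c_0\}$ satisfy $c_0\leq\mu(\Gamma_\nu)\leq C$ for all $\nu$.
Fix $\kappa>0$ with $\P(\sup_{s\leq\kappa}|Y_s|<c_0/2)\geq1/2$. By independence of increments
and by \eqref{eq:grid},
\begin{equation}\label{eq:stay}
\P\Big(\sup_{s'\leq s}|Y_{s'}|\leq\lceil s/\kappa\rceil\Big)\geq2^{-\lceil s/\kappa\rceil},
\qquad w_{R+1}\leq C(1+t)q_R .
\end{equation}

\begin{lem}\label{lem:apriori}
Under Hypotheses 1 and 2, $F_R(x,t)\leq CR\ln(2+R/t)$ for $R\geq2$, $x\in B_R$ and $t>0$.
\end{lem}

\begin{proof}
The event defining $\kappa$ excludes jumps in $\Gamma_\nu$. So the first bound in
\eqref{eq:stay} also holds for $Y$ deprived of these jumps. Let $s=t\wedge R$. The number of
jumps in $\Gamma_\nu$ up to time $s$ is an independent Poisson variable, with mean
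$\lambda\in[c_0s,CR]$. It equals $k=\lceil(2R+\lceil s/\kappa\rceil)/c_0\rceil\leq CR$ with
probability at least $\e^{-\lambda}(\lambda/k)^k$. When both events occur,
$\nu\cdot(x+Y_s)\geq R$.
\end{proof}

Finally, $\omega(t,z)\leq C(t+z)$. Distinguishing the cases $z'\leq z+t$ and $z'>z+t$, we get
for each $k\geq1$
\begin{equation}\label{eq:omega}
\omega(t,kz+z')\leq C_k\big(\omega(t,z)+z'\big),\qquad z,z'\geq0 .
\end{equation}

\section{Theoretical behaviour}\label{s:theo}

This section is devoted to the two following results.

\begin{theorem}\label{thm:main}
Assume Hypotheses 1 and 2. For every $\eps>0$ there is $C_\eps$ such that, for all $R\geq2$,
$x\in B_R$ and $t>0$,
\begin{equation}\label{eq:main}
\big|\ln v_R(x,t)+\I_R(x,t)\big|\leq C\gamma(\I_R)+C_\eps\,\ell+\eps\,\omega(t,\I_R).
\end{equation}
If $a$ and $b$ are constant outside a compact set, one may take $\eps=0$. In all cases, for
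every $T>0$,
\begin{equation}\label{eq:oR}
v_R(x,t)=\e^{-\I_R(x,t)+o(R)}\qquad\text{uniformly for }x\in B_R,\ \e^{-\sqrt R}\leq t\leq TR.
\end{equation}
\end{theorem}

By \eqref{eq:Lambda}, the upper bound in \eqref{eq:oR} contains \eqref{eq:BC} in this range.
Some lower bound on $t$ is necessary even for \eqref{eq:BC}; see Section \ref{ss:rem}.

\begin{theorem}\label{thm:univ}
Let $a$ and $b$ be constant and let $\mu$ be any L\'evy measure. For all $R>0$, $x\in B_R$,
$t>0$ and $\eps\in(0,1)$,
\[
\e^{-\I_R-C\gamma(\I_R)}\leq v_R(x,t)\leq
C_N\,\eps^{-(N+3)/2}\exp\Big\{-\Big(\sqrt{\I_{(1-\eps)R}}-1\Big)_+^2\Big\},
\]
where $C$ is an absolute constant and $C_N$ depends only on $N$.
\end{theorem}

\subsection{The one-dimensional estimate}

Let $\xi$ be a real infinitely divisible variable, with Gaussian variance $g$ and L\'evy
measure $m$. Put $\psi(p)=\ln\E\e^{p\xi}$ and $\psi^*(d)=\sup_{p\geq0}\{pd-\psi(p)\}$, so that
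$\P(\xi\geq d)\leq\e^{-\psi^*(d)}$. We first reverse this inequality when the jumps are bounded
above. The method is the classical one of tilting and normal approximation
\cite[Chapter XVI]{Feller}. What we need from it is uniformity in the law.

\begin{lem}\label{lem:bounded}
Let $h\geq0$, $M\geq1$ and $\beta\in(0,1]$. Assume that $m(h,\infty)=0$, and that either $h=0$
or $m[\beta h,h]\geq\e^{-M}$. Then for all $d\in\R$,
\[
-\ln\P(\xi\geq d)\leq\psi^*(d)+C\big(M+\ln(2+\psi^*(d))\big),
\]
where $C$ depends only on $\beta$.
\end{lem}

\begin{proof}
We may assume that $\Lambda:=\psi^*(d)$ is finite, which forces $\P(\xi\geq d)>0$, and that
$\P(\xi\geq d)<1/2$. Let $Q_p=\e^{p\xi-\psi(p)}\P$. The function $p\mapsto Q_p(\xi\geq d)$ is
continuous on $[0,\infty)$. It tends to $1$ at infinity, since $\E[\e^{p(\xi-d)};\xi<d]\to0$.
Fix $p>0$ where it equals $1/2$, and write $Q=Q_p$ and $U=p(\xi-d)$. For every $z\geq0$,
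\begin{equation}\label{eq:tilt}
\P(\xi\geq d)=\e^{\psi(p)-pd}\,\E_Q[\e^{-U};U\geq0]\geq\e^{-\Lambda-z}\,Q(0\leq U\leq z).
\end{equation}

\textsc{Step 1: moments.} Under $Q$, the variable $\xi$ is infinitely divisible with L\'evy
measure $\e^{pr}m(\mathrm dr)$. Let $k(z)=z\e^z-\e^z+1\geq0$ and
\[
V=\mathrm{Var}_QU=gp^2+\int(pr)^2\e^{pr}\d m,\qquad
D=p\psi'(p)-\psi(p)=\frac{gp^2}2+\int k(pr)\d m .
\]
Since $0$ is a median of $U$, we have $|\E_QU|\leq\sqrt V$. Therefore
$D=pd-\psi(p)+\E_QU\leq\Lambda+\sqrt V$. The inequality $z^2\e^z\leq C(1+z_+)k(z)$ gives
$V\leq C(1+ph)D$. Also $D\geq\e^{-M}k(\beta ph)$, and $k(z)\geq\e^z$ for $z\geq2$, so
$ph\leq C(M+\ln(2+D))$. Together these yield
\[
D\leq\Lambda+C\sqrt{D\,(M+\ln(2+D))},\qquad\text{hence}\qquad D\leq C(\Lambda+M).
\]
Thus we can choose $G=C(M+\ln(2+\Lambda))\geq3$ such that $ph\leq G$, $V\leq\e^G$ and
$G^3\e^{-G}D\leq1$. Since $k\geq1/2$ on $(-\infty,-3]$,
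\begin{equation}\label{eq:third}
\int|pr|^3\e^{pr}\d m\leq GV+G^3\e^{-G}\,m\{pr<-G\}\leq GV+2 .
\end{equation}

\textsc{Step 2: mass near the median.} Suppose that $V\geq1$. By \eqref{eq:third}, the logarithm
of the characteristic function of $(U-\E_QU)/\sqrt V$ at $\zeta$ differs from $-\zeta^2/2$ by at
most $G|\zeta|^3/(3\sqrt V)$. Apply Esseen's smoothing lemma \cite[XVI.3]{Feller} on
$|\zeta|\leq\sqrt V/(2G)$. It shows that the distribution function of $U$ is within
$C_0G/\sqrt V$ of the normal one with the same mean and variance, where $C_0\geq1$ is absolute.
That normal law has density at least $1/(20\sqrt V)$ on $[0,\sqrt V]$. So if
$\sqrt V\geq60C_0G$,
\[
Q(0\leq U\leq60C_0G)\geq\frac{3C_0G}{\sqrt V}-\frac{2C_0G}{\sqrt V}\geq\e^{-G}.
\]
If instead $\sqrt V<60C_0G$, Chebyshev's inequality gives $Q(0\leq U\leq3\sqrt V)\geq1/4$. In
both cases \eqref{eq:tilt} concludes the proof.
\end{proof}

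Now let $m$ be arbitrary. Call $h\in[0,\infty]$ \textit{admissible} if $m(h,\infty)\leq1$. As in
the Fuk--Nagaev method \cite{FN}, write $\xi$ as $\xi_h$ plus the independent compound Poisson
sum of the jumps larger than $h$. Let $\psi_h^*$ be the function $\psi^*$ associated with
$\xi_h$. With $c$ as in Lemma \ref{lem:cost}, set
\[
\Phi_h=\inf_{n\geq0,\ r_i>h}\Big\{\psi_h^*\Big(d-\sum_{i=1}^nr_i\Big)+\sum_{i=1}^nc(r_i)\Big\},
\qquad \Phi=\sup_{h\text{ admissible}}\Phi_h .
\]

\begin{proposition}\label{prop:1d}
There is an absolute constant $C$ such that, for every infinitely divisible $\xi$ and every
$d\in\R$,
\[
(\sqrt\Phi-1)_+^2\leq-\ln\P(\xi\geq d)\leq\Phi+C\gamma(\Phi).
\]
\end{proposition}

\begin{proof}
Let $h$ be admissible, and let $1<\phi\leq\Phi_h$ with $\phi$ finite. Condition on the jumps
$r_1,\dots,r_n$ larger than $h$. For $\theta\in(0,1)$, the conditional probability of
$\{\xi\geq d\}$ is at most
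\[
\exp\Big\{-\theta\psi_h^*\Big(d-\sum r_i\Big)\Big\}\leq\e^{-\theta\phi}\prod\e^{\theta c(r_i)}.
\]
By the exponential formula for Poisson processes and Lemma \ref{lem:cost},
$\P(\xi\geq d)\leq\e^{-\theta\phi+\theta/(1-\theta)}$. For $\theta=1-\phi^{-1/2}$ the exponent
is $-(\sqrt\phi-1)^2$. This proves the first inequality.

For the second, assume $\Phi<\infty$. Take $M=\gamma(\Phi)$ and
$h=\inf\{r\geq0:m(r,\infty)\leq\e^{-M}\}$. Then $m(h,\infty)\leq\e^{-M}$, and
$m[h,\infty)\geq\e^{-M}$ if $h>0$. Choose $r_1,\dots,r_n>h$ such that
\[
\psi_h^*(d')+\sum c(r_i)\leq\Phi+1,\qquad d'=d-\sum r_i .
\]
Each $c(r_i)$ is at least $M$, so $n\leq(\Phi+1)/M$ and $\ln(2^nn!)\leq CM$.

Colour the jumps larger than $h$ red or blue by independent fair coins. Let $\xi'$ be $\xi_h$
plus $h$ times the number of red jumps. The L\'evy measure of $\xi'$ vanishes on $(h,\infty)$.
If $h>0$, it has an atom of mass at least $\e^{-M}/2$ at $h$. Since $\xi'\geq\xi_h$, the function
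$\psi^*$ of $\xi'$ is at most $\psi_h^*$. Lemma \ref{lem:bounded} therefore gives
\[
\P(\xi'\geq d')\geq\e^{-\psi_h^*(d')-CM}.
\]
The blue jumps are independent of $\xi'$. The event that there are exactly $n$ of them, the
$i$-th being at least $r_i$, has probability
\[
\e^{-m(h,\infty)/2}\,\frac1{2^nn!}\prod\e^{-c(r_i)}.
\]
When both events occur, $\xi\geq d$. Multiplying the two probabilities ends the proof.
\end{proof}

Apply this to $\xi=\nu\cdot Y_s$ and $d=R-\nu\cdot x$, and take the infimum over $\nu$ and $s$.
Both bounds are continuous and nondecreasing in $\Phi$. So for every $\mu$, $x$, $t$ and $R$,
\begin{equation}\label{eq:FI}
\big(\sqrt{\I_R}-1\big)_+^2\leq F_R\leq\I_R+C\gamma(\I_R).
\end{equation}

\subsection{Variable coefficients}

We assume Hypotheses 1 and 2 in this subsection, and compare $v_R$ with $q_R$. There are two
difficulties. The function $q_R$ need not depend regularly on $R$, and $X$ does not resemble
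$x+Y$ near the origin. The next lemma deals with both, by inserting additional jumps in the path.

\begin{lem}\label{lem:insert}
Let $n\geq1$, $t_i=it/n$, $K\geq1$, $z\geq\max(1,t/n)$, $R>0$ and $\xi_s=\nu\cdot(x+Y_s)$. Let
$E$ be the event that, for some $i<n$ and some $T\in[t_{i+1},t]$,
\[
\xi<-z\ \text{ on }[0,t_i),\qquad \xi\geq z\ \text{ on }[t_{i+1},T],\qquad \xi_T\geq R+z .
\]
Then $\P(E)\geq\e^{-\Delta}\,\P(\exists s\leq t:\xi_s\geq R-z)-\e^{-K}$, where
\[
\Delta=Cz\ln\big(2+n(K+z)/t\big)+\ln\big(n(1+t)\big).
\]
\end{lem}

\begin{proof}
Let $\rho\leq\tau$ be the first times at which $\xi\geq-z$ and $\xi\geq R-z$, respectively.

\textsc{Step 1: removing backtracking.} Let $E_1=\{\tau\leq t,\ \xi\geq-z-1\text{ on
}[\rho,\tau]\}$. Let $\phi(d,s)$ be the probability that $\nu\cdot Y$ enters $[d,\infty)$ by time
$s$, and before it enters $(-\infty,-1]$. This function is nonincreasing in $d$ and nondecreasing
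in $s$. Put $\rho_0=\rho$ and $\rho_{j+1}=\inf\{s>\rho_j:\xi_s\leq\xi_{\rho_j}-1\}$. If
$\tau\leq t$, then $\tau$ lies in some $[\rho_j,\rho_{j+1})$. As $\xi_{\rho_j}\leq\xi_\rho$, the
strong Markov property gives
\[
\P(\tau\leq t)\leq\E\big[\ind{\rho\leq t}\,\phi(R-z-\xi_\rho,t-\rho)\,
\#\{j:\rho_j-\rho\leq t\}\big].
\]
The gaps $\rho_{j+1}-\rho_j$ are i.i.d., are independent of the past at time $\rho$, and exceed
$\kappa$ with probability at least $1/2$. So the last factor has conditional mean at most
$C(1+t)$, and $\P(\tau\leq t)\leq C(1+t)\P(E_1)$.

\textsc{Step 2: fixing a time interval.} Require in addition that
$|\xi-\xi_\tau|\leq\lceil t/(n\kappa)\rceil$ on $[\tau,\tau+t/n]$. By \eqref{eq:stay}, this costs
at most a factor $\e^{-Cz}$. Next require that $\rho\in[t_i,t_{i+1}]$. For a suitable
deterministic $i$, this costs at most a factor $1/n$. On the resulting event $E_2$, with
$T=\max(\tau,t_{i+1})$,
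\[
\xi<-z\ \text{ on }[0,t_i),\qquad \xi\geq-C'z\ \text{ on }[t_{i+1},T],\qquad \xi_T\geq R-C'z .
\]

\textsc{Step 3: inserting jumps.} Let $k=\lceil(C'+1)z/c_0\rceil$. Add to $Y$ a further $k$
independent jumps, with times and sizes drawn from the normalized restriction of
$\mathrm ds\otimes\mu$ to $(t_i,t_{i+1}]\times\Gamma_\nu$. This maps $E_2$ into $E$. Let
$\mathcal N$ count the jumps in that region. Under $\P$ it is Poisson with mean
$\lambda=\mu(\Gamma_\nu)t/n$. The law of the modified path has density
$\mathcal N(\mathcal N-1)\cdots(\mathcal N-k+1)/\lambda^k$ with respect to the original law.
Since $\P(\mathcal N>2\lambda+K)\leq\e^{-K}$, we obtain
\[
\P(E_2)-\e^{-K}\leq\Big(\frac{2\lambda+K+k}{\lambda}\Big)^k\P(E).
\]
The three steps together give the result.
\end{proof}

\begin{proposition}\label{prop:reduce}
For every $\eps>0$ there is $C_\eps$ such that, for $R\geq2$, $x\in B_R$ and $t>0$,
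\[
|\ln v_R+F_R|\leq C_\eps\,\ell+\eps\,\omega(t,F_R).
\]
If $a$ and $b$ are constant outside a compact set, one may take $\eps=0$.
\end{proposition}

\begin{proof}
Let $0<\eta\leq\eta_0$, where $\eta_0\leq1/3$ is a small constant fixed below. Choose $r\geq1$
such that $|b-B|+\|\sigma-\Sigma\|\leq\eta$ outside $B_r$. Let $n=\lceil\eta^{-2}\rceil$,
$t_i=it/n$ and $K\geq\max(t,r)$. Write
\[
X=x+Y+D^{\rm out}+D^{\rm in},
\]
where $D^{\rm out}$ and $D^{\rm in}$ are the integrals of
$(b(X)-B)\d s+(\sigma(X)-\Sigma)\d W$ over the times when $|X|\geq r$ and $|X|<r$, respectively.
Put $\delta=r+C_1\eta\sqrt{tK}$. Let $\mathcal G$ be the event that $|D^{\rm out}|\leq\delta$ on
$[0,t]$ and that $D^{\rm in}$ oscillates by at most $\delta$ on each $[t_i,t_{i+1}]$. In each of
these $n+1$ conditions, the drift is at most $C\eta t$ and the quadratic variation is at most
$C\eta^2t$. For $C_1\geq1$ large, the exponential martingale inequality thus gives
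$\P(\mathcal G^c)\leq4Nn\,\e^{-K}$. We set $\bar w=w_{R-7\delta}\geq q_R$.

\textsc{Step 1: upper bound.} For $0\leq j<n$, let $T_j=\inf\{s\geq t_j:|X_s|\leq r\}$. We work
on $\mathcal G\cap\{\tau_R\leq t\}$. If $\tau_R\leq T_0$, then $|x+Y_{\tau_R}|\geq R-\delta$.
Otherwise the event $E_0=\{T_0\leq t,\ |x+Y_{T_0}|\leq2\delta\}$ occurs. In that case let $j$ be
the largest index with $T_j\leq\tau_R$. Then $T_j\in[t_j,t_{j+1}]$, and $D^{\rm in}$ is constant
on $[t_{j+1},\tau_R]$ if this interval is not empty. Hence $|Y_{\tau_R}-Y_{T_j}|\geq R-4\delta$.

Let $\chi(s)=\P(\exists s'\leq s:|Y_{s'}|\geq R-4\delta)$. Use the strong Markov property of $Y$
at $T_j\geq T_0$, and then at $T_0$. The contribution of each $j$ is at most
\[
\E[\mathbf 1_{E_0}\,\chi(t-T_0)]\leq\P(\exists s\leq t:|x+Y_s|\geq R-6\delta).
\]
By \eqref{eq:net} with parameter $1/R$, and since $\delta\geq1$,
\begin{equation}\label{eq:up}
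v_R\leq CnR^N\bar w+4Nn\,\e^{-K}.
\end{equation}

\textsc{Step 2: lower bound.} Apply Lemma \ref{lem:insert} with $z=7\delta$, and work on
$E\cap\mathcal G$. At a first visit of $X$ to $\overline B_r$ before time $t_i$, we would have
$D^{\rm in}=0$ and $\nu\cdot X<-6\delta<-r$, which is absurd. So $D^{\rm in}_{t_i}=0$ and
$|D^{\rm in}_{t_{i+1}}|\leq\delta$. Likewise, at a first visit during $[t_{i+1},T]$ we would have
$\nu\cdot X\geq5\delta>r$. So $|D^{\rm in}_T|\leq\delta$ and $\nu\cdot X_T\geq R$. Moreover, $E$
itself implies that $\xi$ reaches $R+1$ by time $t$. Taking the supremum over $\nu$ and using
\eqref{eq:stay},
\begin{equation}\label{eq:low}
\e^{-\Delta}\bar w-5Nn\,\e^{-K}\leq\min\big\{v_R,\ C(1+t)q_R\big\}.
\end{equation}
Since $z\leq CK$, we have here
\[
\Delta\leq C\big(r+\eta\sqrt{tK}\big)\ln\frac K{\eta^2t}+\ln(1+t).
\]

\textsc{Step 3: choice of $K$.} Let $\ell'=\ell+\ln(1/\eta)$ and $K=2F_R+t+C_r\ell'$. We claim
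that $\Delta+\ln(10Nn)\leq K/2$. Indeed, with $y=\eta\sqrt{t/K}\leq\eta_0$,
\[
C\eta\sqrt{tK}\,\ln\frac K{\eta^2t}=2CKy\ln\frac1y\leq\frac K4
\]
if $\eta_0$ is small. The other terms are at most $Cr(\ln K+\ell')$, which is at most $K/4$ if
$C_r$ is large. It follows that $5Nn\,\e^{-K}\leq\frac12\e^{-\Delta}q_R$. Then \eqref{eq:up} and
\eqref{eq:low} give
\[
\tfrac12\e^{-\Delta}q_R\leq v_R\leq CnR^N(1+t)\,\e^{\Delta}q_R .
\]
By Lemma \ref{lem:apriori}, $\ln K\leq C_r'\ell'$. Therefore
\[
|\ln v_R+F_R|\leq C_r''\ell'+C\eta\sqrt{tK}\,\ln\frac K{\eta^2t}.
\]
The last term is at most $C\eta\ln(1/\eta)\,\omega(t,K)$, and
$\omega(t,K)\leq C(\omega(t,F_R)+C_r\ell')$ by \eqref{eq:omega}. Fixing $\eta$ small proves the
first assertion.

If $a$ and $b$ are constant outside a compact set, then $r$ can be chosen independent of $\eta$.
We take $\eta=\eta_0\e^{-2\ell}$. Then $\ell'\leq C\ell$ and $\eta\sqrt{tK}\leq\eta K\leq C$, so
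the whole bound is $O(\ell)$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:univ}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Estimate \eqref{eq:main} follows from Proposition \ref{prop:reduce}, \eqref{eq:FI} and
\eqref{eq:omega}. By Lemma \ref{lem:apriori} and \eqref{eq:FI}, $\I_R\leq CR\ln(2+R/t)$. In the
range of \eqref{eq:oR}, this gives $\gamma(\I_R)+\ell=o(R)$ and $\omega(t,\I_R)\leq C_TR$. Since
$\eps$ is arbitrary, \eqref{eq:oR} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Here $X=x+Y$, so $v_R\geq q_R$ and the lower bound follows from \eqref{eq:FI}. In the rest of the
proof, constants depend only on $N$. Let $t_0=\sup\{s\leq t:v_R(x,s)\leq1/8\}>0$. By right
continuity in time, either $t_0=t$ or $v_R(x,t_0)\geq1/8$. In both cases
$v_R(x,t)\leq8v_R(x,t_0)$.

Write $\E\e^{\mathrm i\zeta\cdot Y_s}=\e^{-s\Psi(\zeta)}$. For $s<t_0$ we have
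$\P(|Y_s|\geq2R)\leq1/8$, hence $|1-\e^{-s\Psi(\zeta)}|\leq1/2$ for $|\zeta|\leq1/(8R)$. By
continuity in $s$, this implies $t_0|\Psi(\zeta)|\leq\ln2$ for such $\zeta$. As $|\Psi|^{1/2}$ is
subadditive, $t_0|\Psi(\zeta)|\leq C\eps^{-2}$ for $|\zeta|\leq4/(\eps R)$. The truncation
inequality for characteristic functions now gives
\[
\P(|\nu\cdot Y_s|\geq\eps R/2)\leq2\sup_{|\zeta|\leq4/(\eps R)}|1-\e^{-s\Psi(\zeta)}|
\leq\frac{Cs}{\eps^2t_0}.
\]
So \eqref{eq:grid} applies on $[0,t_0]$ with $\delta=\eps R/2$ and $n\leq C\eps^{-2}$. Together
with \eqref{eq:net},
\[
v_R(x,t_0)\leq C\eps^{-(N-1)/2}\,w_{(1-\eps/2)R}(x,t_0)\leq C\eps^{-(N+3)/2}\,q_{(1-\eps)R}(x,t).
\]
We conclude by \eqref{eq:FI}.
\end{proof}

\section{Compactly supported and log-concave kernels}\label{s:lagr}

We now give a class of measures for which no truncation is needed. It contains the compactly
supported kernels of \cite[Section 4]{BC}, the kernels with convex exponent of
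\cite[Section 5]{BC}, and the kernels $\e^{-\alpha|y|}$. Symmetry is not required.

\begin{lem}\label{lem:logc}
Let $\xi$ have a log-concave density, and let
$\Lambda=\sup_{p\geq0}\{pd-\ln\E\e^{p\xi}\}$. Then
$-\ln\P(\xi\geq d)\leq\Lambda+C\ln(2+\Lambda)$, with $C$ absolute.
\end{lem}

\begin{proof}
We may assume that $\Lambda<\infty$, so that $y=-\ln\P(\xi\geq d)$ is finite, and that $y>1$. The
tail of $\xi$ is continuous and log-concave \cite{Prekopa}. So there is $p>0$ with
$\P(\xi\geq r)\leq\e^{-y-p(r-d)}$ for all $r$. Thus $y+p(\xi-d)$ is stochastically smaller than a
standard exponential variable. For $\theta\in(0,1)$ this gives
\[
\e^{-\Lambda}\leq\E\e^{\theta p(\xi-d)}\leq\frac{\e^{-\theta y}}{1-\theta}.
\]
Taking $\theta=1-1/y$, we get $y-\ln y-1\leq\Lambda$.
\end{proof}

\begin{theorem}\label{thm:lagr}
Assume Hypothesis 2, and let $\mu=\mu_0+J\d y\neq0$. Suppose that $\mu_0$ is either zero, or
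compactly supported and satisfies Hypothesis 1. Suppose that $J$ is either zero, or integrable,
log-concave and positive near $0$. Then for $\eps>0$, $R\geq2$, $x\in B_R$ and $t>0$,
\[
|\ln v_R(x,t)+\Lambda_R(x,t)|\leq C_\eps\,\ell+\eps\,\omega(t,\Lambda_R).
\]
If $a$ and $b$ are constant outside a compact set, one may take $\eps=0$.
\end{theorem}

\begin{proof}
The Chernoff bound gives $\Lambda_R\leq F_R$. In particular $\ln(2+\Lambda_R)\leq C\ell$. By
Proposition \ref{prop:reduce} and \eqref{eq:omega}, it suffices to prove that
$F_R\leq\Lambda_R+C\ell$.

We have $H_{\nu,\infty}(p)\geq c_0\e^{c_0p}-C(1+p)\geq-C$ for $p\geq0$. So increasing $s$ by at
most $1$ increases the expression in \eqref{eq:Lambda} by at most $C$. We can therefore choose
$\nu$ and $s\in[t\wedge1,t]$ such that $\psi^*(d)\leq\Lambda_R+C$, where $\xi=\nu\cdot Y_s$ and
$d=R-\nu\cdot x$.

Write $\xi=\xi_1+\xi_2$, where $\xi_2$ is the compound Poisson sum of the jumps coming from $J$.
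The corresponding functions $\psi_1,\psi_2$ are finite near $0$. By
\cite[Theorem 16.4]{Rock}, there is a decomposition $d=d_1+d_2$ with
$\psi^*(d)=\psi_1^*(d_1)+\psi_2^*(d_2)$. By independence, it remains to show that
\begin{equation}\label{eq:two}
-\ln\P(\xi_j\geq d_j)\leq\psi_j^*(d_j)+C\ell,\qquad j=1,2.
\end{equation}
For $j=1$ this is Lemma \ref{lem:bounded}. If $\mu_0=0$, take $h=0$. Otherwise take for $h$ the
radius of the support of $\mu_0$, with $\beta=c_0/h$ and $M=C\ell$, where $c_0$ is the constant
associated with $\mu_0$.

For $j=2$ we may assume $J\neq0$. Let $\lambda=s\int J$, and let $\chi$ be the logarithmic Laplace
transform of one projected jump. Since $J>0$ near $0$, we have $\chi\geq-C$ on $[0,\infty)$. With
$\pi(z)=z\ln(z/\lambda)-z+\lambda$,
\[
\psi_2=\lambda(\e^\chi-1)=\max_{z\geq0}\{z\chi-\pi(z)\}.
\]
The function $\pi(z)+pd_2-z\chi(p)$ is convex and coercive in $z$, and concave in $p$. The minimax
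theorem gives $z\geq0$ such that
\[
\pi(z)+\sup_{p\geq0}\{pd_2-z\chi(p)\}=\psi_2^*(d_2).
\]
Let $n=\lfloor z\rfloor+1$. From $z\leq2\lambda+\pi(z)$ we get $\ln n\leq C\ell$. Replacing $z$ by
$n$ increases $\pi$ by at most $\ln^+(n/\lambda)\leq C\ell$, and increases the supremum by at most
$C$. The probability of exactly $n$ jumps is at least $\e^{-\pi(n)}/(\e\sqrt n)$. The sum of $n$
projected jumps has a log-concave density, since marginals and convolutions preserve log-concavity
\cite{Prekopa}. Lemma \ref{lem:logc} now yields \eqref{eq:two}.
\end{proof}

\section{Arbitrary kernels at a fixed time}\label{s:fixed}

In this section $x$ and $t$ are fixed, $\mu\neq0$ is any L\'evy measure, and $a,b$ need not have
limits. Let $\varphi_\nu(r)=\ln^+(1/\bar\mu_\nu(r))$ for $r>0$, and $\varphi_\nu(r)=0$ for
$r\leq0$. For $r>0$ put $\varphi(r)=\ln^+(1/\mu\{|y|\geq r\})\leq\varphi_\nu(r)$. The function $S$
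in \eqref{eq:S} is nondecreasing, and for $R\geq2$
\begin{equation}\label{eq:Sb}
\min\big\{\ln\lfloor\sqrt R\rfloor!\,,\ \varphi(\sqrt R)\big\}\leq S(R)\leq CR\ln R .
\end{equation}
For the lower bound, note that either $n\geq\sqrt R$ or some $r_i\geq\sqrt R$. For the upper
bound, use terms $r_i$ of one fixed size.

\begin{lem}\label{lem:fixed}
Fix $\theta\in(0,1)$. Let $(\ln K)^{-5}\leq h\leq1/2$ and $\delta=6\sqrt N\,hK/\ln K$. As
$K\to\infty$, uniformly in $h$, $R>\delta$ and $\eps\in(0,1)$,
\begin{align}
v_R&\leq\eps^{-(N-1)/2}\,\e^{-\theta S((1-\eps)(R-\delta))+o(K)}+\e^{-2K},\label{eq:fu}\\
v_R&\geq\e^{-S(R+2\delta)-o(K)}\qquad\text{if }S(R+2\delta)\leq K.\label{eq:fl}
\end{align}
\end{lem}

\begin{proof}
Let $y_1,\dots,y_{\mathcal N}$ be the jumps of length greater than $h$ up to time $t$. They occur
at rate $\lambda\leq Ch^{-2}$. Let $G$ be $X$ deprived of these jumps. Its drift is at most $C/h$.
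For $p=(\ln K)/(2h)$ and any $\nu$, the process
\[
\exp\big\{p\,\nu\cdot G_s-Cs\,(p/h+p^2\e^{ph})\big\}
\]
is a supermartingale. Here $p|x|+p/h+p^2\e^{ph}=o(K)$ and $p\delta/\sqrt N=3K$. Using the $2N$
coordinate directions, we find $\P(\sup_{s\leq t}|G_s|>\delta)\leq\e^{-2K}$ for large $K$.

Suppose that $\tau_R\leq t$ and $\sup_{s\leq t}|G_s|\leq\delta$. Then for some
$\nu\in\mathcal V_\eps$ we have $\sum(\nu\cdot y_i)_+\geq R':=(1-\eps)(R-\delta)$, and hence
\[
\ln\mathcal N!+\sum\varphi_\nu(\nu\cdot y_i)\geq S(R').
\]
Put $z=t(\lambda+\theta/(1-\theta))$. By Markov's inequality and Lemma \ref{lem:cost}, for each
$\nu$ this event has probability at most
\[
\e^{-\theta S(R')}\sum_{n\geq0}\frac{z^n}{(n!)^{1-\theta}}
\leq2\,\e^{-\theta S(R')}\exp\big\{(2z)^{1/(1-\theta)}\big\}.
\]
Since $z\leq C(\ln K)^{10}$, this proves \eqref{eq:fu}.

For \eqref{eq:fl}, choose $\nu,r_1,\dots,r_n$ realizing $S(R+2\delta)$ to within $1$. Then
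$\ln n!\leq K+1$, so $n\leq2K/\ln K$. Discard the terms $r_i\leq h$. This does not increase the
cost, and the remaining terms, still denoted $r_1,\dots,r_n$, add up to at least $R+\delta$. The
event $\{\mathcal N=n,\ \nu\cdot y_i\geq r_i\text{ for all }i\}$ has probability
\[
\e^{-t\lambda}\,\frac{t^n}{n!}\prod\bar\mu_\nu(r_i)\geq\e^{-S(R+2\delta)-o(K)}.
\]
On this event $|X_t|\geq R$, unless $|G_t|>\delta$. The latter has probability at most
$\e^{-2K}$, which is negligible.
\end{proof}

\begin{theorem}\label{thm:fixed}
\emph{(i)} There is a set $\mathcal E\subset[1,\infty)$, depending only on $\mu$, such that
$\int_{\mathcal E}\mathrm dR/R<\infty$ and
\[
-\ln v_R(x,t)\sim S(R)\qquad\text{as }R\to\infty,\ R\notin\mathcal E .
\]
\emph{(ii)} Under Hypothesis 1, as $R\to\infty$ without restriction,
\[
(1-o(1))\,S(R)-\frac{N-1}2\ln R\leq-\ln v_R(x,t)\leq(1+o(1))\,S(R).
\]
If moreover $N=1$, or $\int_{|y|>1}|y|^k\d\mu<\infty$ for all $k$, then $-\ln v_R(x,t)\sim S(R)$.
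\end{theorem}

\begin{proof}
(i) We use the device of Borel's growth lemma \cite[Lemma 2.4]{Hayman}. Let
$R_j=\inf\{R:S(R)\geq\e^{\sqrt j}\}$. By \eqref{eq:Sb}, these numbers are finite and tend to
infinity. Let $\mathcal E$ be the union, over large $j$, of the sets
$\{R:|\ln(R/R_j)|\leq j^{-2}\}$.

A large $R\notin\mathcal E$ lies in some interval $(R_j,R_{j+1})$. Put $K=\e^{\sqrt{j+1}}$. Then
\[
(1-o(1))K\leq S(R')\leq K\qquad\text{whenever }|\ln(R'/R)|\leq(j+1)^{-2}=(\ln K)^{-4}.
\]
Apply Lemma \ref{lem:fixed} with $h=\eps=(\ln K)^{-5}$. By \eqref{eq:Sb}, $K/\ln K\leq CR$, so
$\delta\leq ChR$. Hence both $(1-\eps)(R-\delta)$ and $R+2\delta$ lie in the above range. We
obtain $(\theta-o(1))K\leq-\ln v_R\leq(1+o(1))K$, and we let $\theta\to1$.

(ii) A configuration of cost at most $K+1$ in \eqref{eq:S} has $O(K)$ terms. Appending
$\lceil z/c_0\rceil$ terms equal to $c_0$ shows that
\[
S(R'+z)\leq S(R')+Cz\ln K\qquad\text{if }S(R')\leq K\text{ and }1\leq z\leq K.
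\]
Take $K=2S(R)$, $h=1/\ln K$ and $\eps=1/R$. Then $\delta=o(R)$ and $\delta\ln K=o(K)$. So
$S(R-\delta-1)$ and $S(R+2\delta)$ both equal $S(R)+o(K)$, and Lemma \ref{lem:fixed} gives the two
inequalities. If all moments are finite, then $S(R)/\ln R\to\infty$ by \eqref{eq:Sb}.
\end{proof}

\section{Further results and comments}\label{s:comm}

\subsection{Explicit rates}

For regular tails, \eqref{eq:S} reduces to the familiar rates, with their constants.

\begin{center}
\begin{tabular}{l@{\hskip1.5cm}l}
\hline
Tail of $\mu$ & Equivalent of $S(R)$ and of $-\ln v_R$\\
\hline
support of radius $\rho$ & $\rho^{-1}R\ln R$\\[2pt]
$\varphi(r)\sim r^\alpha$, $\alpha>1$ & $\alpha R\,\big(\ln R/(\alpha-1)\big)^{1-1/\alpha}$\\[2pt]
$\varphi(r)\sim cr^\alpha$, $0<\alpha\leq1$ & $cR^\alpha$\\[2pt]
$\varphi(r)\sim\alpha\ln r$, $\alpha>0$ & $\alpha\ln R$\\
\hline
\end{tabular}
\end{center}

Indeed, $\varphi\leq\varphi_\nu$ for all $\nu$, while \eqref{eq:net} gives for each $r$ a
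direction with $\varphi_\nu((1-\eps)r)\leq\varphi(r)+C_\eps$. Additive constants in the cost of a
jump are absorbed by $\eps\ln n!$. In the first line, the optimal $n$ is equivalent to $R/\rho$.
In the second, Jensen's inequality reduces the problem to minimizing
$n\ln n+R^\alpha n^{1-\alpha}$. In the last two, one jump is asymptotically optimal, because
$r^\alpha$ and $\ln(1+r)$ are subadditive. These rates vary regularly and $v_R$ is monotone in
$R$, so no exceptional set is needed.

\subsection{A kernel for which the Lagrangian fails}\label{ss:fail}

Let $N=1$, $a=b=0$, $x=0$ and $t=1$. Let $J_0$ be a smooth even probability density with support
$[-1,1]$. Put $y_1=3$, $y_{k+1}=\exp\exp y_k$ and
\[
J=J_0+\sum_{k\geq1}\e^{-ky_k}\big(J_0(\cdot-y_k)+J_0(\cdot+y_k)\big).
\]
This kernel satisfies all the hypotheses of \eqref{eq:BC}. Take $R=y_k/\ln y_k$, so that
$k\leq y_{k-1}\sim\ln\ln R$. Jensen's inequality gives $H(p)\geq\e^{(p-k)y_k}-2$, hence
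$\Lambda_R\leq kR+2$. On the other hand, consider a configuration in \eqref{eq:S}. Either some
$r_i$ exceeds $y_{k-1}+1$, at a cost of at least $ky_k-1$, or $n\geq R/(y_{k-1}+1)$. By
Theorem \ref{thm:fixed}(ii), along this sequence
\[
RI_\infty(0,1/R)=O(R\ln\ln R),\qquad\text{whereas}\qquad
-\ln v_R(0,1)\geq c\,\frac{R\ln R}{\ln\ln R}.
\]

\subsection{On the remainder terms}\label{ss:rem}

In the three examples below, $a=b=0$ and $x=0$.

\smallskip\noindent\textit{The order of $\gamma$ in Theorem \ref{thm:univ} is optimal.}
Take $N=1$, $t=1$, $R=n-\frac12$ and $\mu=\e^{-w}\delta_1$ with $w=n\ln n$. Then
$-\ln v_R\geq nw+\ln n!$. For $s=1$ and $\nu=1$, we have $\Phi_h=nw$ if $h<1$, and
$\Phi_h=Rw+R\ln R-R+\e^{-w}$ if $h\geq1$. So $\I_R\leq nw+\frac12n\ln n$, and for large $n$
\[
-\ln v_R-\I_R\geq\tfrac12n\ln n-n\geq c\,\gamma(\I_R).
\]

\smallskip\noindent\textit{The constant $(N-1)/2$ in Theorem \ref{thm:fixed} is optimal, and
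$\mathcal E$ cannot be omitted.}
Let $N\geq2$, $t=1$, $R_1=1$ and $R_{k+1}=\e^{R_k}$. Let $\mu$ spread the mass $R_k^{-N}$
uniformly over the sphere of radius $R_k$, for each $k$. For $R=R_k$, a single jump gives
$v_R\geq cR^{-N}$. Now consider a configuration in \eqref{eq:S} of cost less than $2N\ln R-2$. It
has $O(\ln R)$ terms, and at most one of them exceeds $R_{k-1}=\ln R$. So one term is at least
$R-C\ln^2R$. Measuring the corresponding spherical cap, we get
\[
S(R)\geq\Big(N+\frac{N-1}2-o(1)\Big)\ln R .
\]

\smallskip\noindent\textit{Very small times must be excluded from \eqref{eq:BC} and
\eqref{eq:oR}.}
Let $N\geq2$, $J(y)=(1-|y|^2)_+^2$ and $g=3+(N-1)/2$. Then $H(p\nu)\leq C\e^pp^{-g}$ for $p\geq1$.
Fix an integer $k\geq3$, take $R=k-1/p$ and $t=\e^{-p}$, and let $p\to\infty$. Testing the
Legendre transform at $p+g\ln p$ gives $\Lambda_R\geq kp+kg\ln p-C$. The process exits if it makes
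exactly $k$ jumps, each with projection at least $1-1/(kp)$ on the direction of the first. This
has probability at least $c_k\,t^kp^{-3-(k-1)g}$. Hence
\[
v_R\,\e^{\I_R}\geq v_R\,\e^{\Lambda_R}\geq c_k'\,p^{(N-1)/2}\to\infty ,
\]
while $R$ stays bounded. So no remainder depending on $R$ alone is valid down to $t=0$.

\begin{thebibliography}{99}\small
\bibitem{AS} J.~M.~P. Albin, M. Sund\'en, On the asymptotic behaviour of superexponential L\'evy
processes, ESAIM Probab. Stat. 27 (2023), 810--840.
\bibitem{BDR} G. Barles, Ch. Daher, M. Romano, Convergence of numerical schemes for parabolic
equations arising in finance theory, Math. Models Methods Appl. Sci. 5 (1995), 125--143.
\bibitem{BC1} C. Br\"andle, E. Chasseigne, Large deviations estimates for some non-local
equations I. Fast decaying kernels and explicit bounds, arXiv:0811.4486.
\bibitem{BC} C. Br\"andle, E. Chasseigne, Large deviations estimates for some non-local
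equations. General bounds and applications, arXiv:0909.1467 (we refer to this version).
\bibitem{Braverman} M. Braverman, Suprema and sojourn times of L\'evy processes with exponential
tails, Stochastic Process. Appl. 68 (1997), 265--283.
\bibitem{DDS} D. Denisov, A.~B. Dieker, V. Shneer, Large deviations for random walks under
subexponentiality: the big-jump domain, Ann. Probab. 36 (2008), 1946--1991.
\bibitem{Feller} W. Feller, An Introduction to Probability Theory and Its Applications, Vol.~II,
2nd ed., Wiley, 1971.
\bibitem{FN} D.~Kh. Fuk, S.~V. Nagaev, Probability inequalities for sums of independent random
variables, Theory Probab. Appl. 16 (1971), 643--660.
\bibitem{GPT} N. Gantert, J. Prochno, P. Tuchel, Large deviations for sums of multivariate
stretched-exponential random variables: the few-big-jumps principle, arXiv:2602.01168.
\bibitem{GKPZ} A. Grigor'yan, Yu. Kondratiev, A. Piatnitski, E. Zhizhina, Pointwise estimates for
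heat kernels of convolution-type operators, Proc. London Math. Soc. 117 (2018), 849--880.
\bibitem{HK} M.~G. Hahn, M.~J. Klass, Approximation of partial sums of arbitrary i.i.d. random
variables and the precision of the usual exponential upper bound, Ann. Probab. 25 (1997),
1451--1470.
\bibitem{Hayman} W.~K. Hayman, Meromorphic Functions, Clarendon Press, 1964.
\bibitem{IPW} P. Imkeller, I. Pavlyukevich, T. Wetzel, First exit times for L\'evy-driven
diffusions with exponentially light jumps, arXiv:0711.0982.
\bibitem{KN} M.~J. Klass, K. Nowicki, Uniformly accurate quantile bounds via the truncated moment
generating function: the symmetric case, Electron. J. Probab. 12 (2007), 1276--1298.
\bibitem{Kruglov} V.~M. Kruglov, A note on infinitely divisible distributions, Theory Probab.
Appl. 15 (1970), 319--324.
\bibitem{PP} Z. Palmowski, M. Pistorius, Cram\'er asymptotics for finite time first passage
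probabilities of general L\'evy processes, arXiv:0804.3169.
\bibitem{Prekopa} A. Pr\'ekopa, On logarithmic concave measures and functions, Acta Sci. Math.
(Szeged) 34 (1973), 335--343.
\bibitem{Pruitt} W.~E. Pruitt, The growth of random walks and L\'evy processes, Ann. Probab. 9
(1981), 948--956.
\bibitem{Rock} R.~T. Rockafellar, Convex Analysis, Princeton University Press, 1970.
\bibitem{Sato} K. Sato, L\'evy Processes and Infinitely Divisible Distributions, Cambridge
University Press, 1999.
\bibitem{WX} H. Wu, W. Xu, Uniform local asymptotics for L\'evy processes with subexponential
jumps, arXiv:2608.11637.
\end{thebibliography}

\end{document}
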